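\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sech}{sech}
\newcommand{\ep}{\epsilon}
\newcommand{\per}{{\mathrm{per}}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\uu}{\mathbf{u}}
\renewcommand{\hat}{\widehat}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mand}{\quad\text{and}\quad}

\title[Generalized Solitary Waves by a Single Contraction]{Generalized Solitary Waves in the Gravity-Capillary Whitham Equation by a Single Contraction}
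\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson \& Wright proved that, for Bond numbers between $0$ and $1/3$, the gravity-capillary Whitham equation has a locally unique family of small generalized solitary waves whose ripples are smaller than any power of the amplitude. We give a short, self-contained proof of their theorem. After the whole wave is rescaled by the unknown frequency of its ripple, the core and the ripple come from one application of the contraction mapping principle, in a ball of fixed radius. No prior construction of periodic waves is needed. The argument also shows that the ripple is exponentially small, and it gives uniqueness in a larger class.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A full dispersion model with surface tension}
Whitham \cite{Whitham} proposed to improve the Korteweg-de Vries (KdV) equation by keeping its nonlinearity and using the exact phase speed of linear water waves. With surface tension, and in dimensionless variables, this gives
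\[
u_t+(\M_\beta u+u^2)_x=0,
\]
where $\beta>0$ is the Bond number and $\M_\beta$ is the Fourier multiplier with symbol
\[
m(k):=\sqrt{(1+\beta k^2)\frac{\tanh k}{k}}.
\]
We seek traveling waves $u=w(x-ct)$ with
\be\label{TWE}
(\M_\beta-c)w+w^2=0.
\ee
Throughout, the surface tension is weak: $\beta\in(0,1/3)$. As we check in the Appendix, there is then a $k_0>0$ such that
\be\label{shape}
m<1\ \text{on }(0,k_0),\qquad m(k_0)=1,\qquad m'>0\ \text{on }[k_0,\infty).
\ee
Since $m(k)\to\infty$, each $c\ge1$ determines exactly one $k_{\beta,c}>0$ with $m(k_{\beta,c})=c$. A long wave of supercritical speed therefore resonates with a short one. This leads to \emph{generalized solitary waves}, which are sums of a localized core and a small periodic ripple.

\subsection{Earlier work}
For the water wave problem such solutions are due to Beale \cite{Beale} and Sun \cite{Sun}, and exponential bounds on the ripple to Sun \& Shen \cite{SS} and Lombardi \cite{Lombardi}. Beale's method has been carried over to a fourth order ODE \cite{AT,Faver} and to lattices \cite{FW,HW}. Johnson \& Wright \cite{JW} adapted it to \eqref{TWE}, and theirs is the theorem we reprove. Later, Johnson, Truong \& Wheeler \cite{JTW} obtained generalized solitary waves of \eqref{TWE} by center manifold and normal form reductions. As they note, their result does not recover the smallness of the ripple found in \cite{JW}.

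\subsection{Formal computations and the main result}
For $0<\ep\ll1$ put
\[
\gamma:=\frac{1-3\beta}{6},\qquad c_\ep:=1+\gamma\ep^2,\qquad k_\ep:=k_{\beta,c_\ep},\qquad K_\ep:=k_\ep/\ep,
\]
and
\[
l(K):=\ep^{-2}\big(c_\ep-m(\ep K)\big),\qquad l_*(K):=\gamma(1+K^2).
\]
With $D=-i\partial_X$, the substitution $w(x)=\ep^2W(\ep x)$ turns \eqref{TWE} into $l(D)W=W^2$. As $\ep\to0$ we have $l\to l_*$ pointwise, and the limiting equation $l_*(D)W=W^2$ is solved by the KdV soliton
\[
\sigma(X):=\frac{3\gamma}{2}\sech^2\Big(\frac X2\Big).
\]
The limit is singular, because $l$ vanishes at $\pm K_\ep$.

We say that a function has \emph{frequency} $k$ if it is $2\pi/k$-periodic. We call $(R,P)$ a \emph{wave pair} if $R$ and $P$ are smooth, real and even, $P$ is periodic, and both $P$ and
\be\label{form}
w(x)=\Big(\frac{1-3\beta}{4}\Big)\ep^2\sech^2\Big(\frac{\ep x}{2}\Big)+R(\ep x)+P(x)
\ee
solve \eqref{TWE} with $c=c_\ep$.

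\begin{theorem}\label{main}
Fix $\beta\in(0,1/3)$ and $s\in(0,\pi)$. For all sufficiently small $\ep>0$ there is a wave pair $(R_\ep,P_\ep)$ with the following properties, in which no constant depends on $\ep$.
\begin{enumerate}[(i)]
\item With $q_*=1/4$, we have $\|\cosh^{q_*}(\cdot)R_\ep^{(r)}\|_{L^\infty}\le C_r\ep^4$ for every $r\ge0$.
\item $P_\ep$ has a frequency $k$ with $|k-k_\ep|\le\delta\ep$, and $\|P_\ep\|_{L^\infty}\le C_r\ep^r$ for every $r\ge0$. In fact,
\be\label{sharp}
|k-k_\ep|\le C\ep^4\mand\|P_\ep\|_{L^\infty}\le C\ep^5e^{-sk_\ep/\ep}.
\ee
\end{enumerate}
No other wave pair satisfies (i) and (ii). More generally:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item For every $q_*>0$ there are $\eta,\ep_1>0$ such that, for $\ep\in(0,\ep_1]$, at most one wave pair $(R,P)$ satisfies
\[
\max_{r\le2}\|\cosh^{q_*}(\cdot)R^{(r)}\|_{L^\infty}\le\eta\ep^2,\qquad\|P\|_{L^\infty}\le\eta\ep^3,
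\]
with $P$ having a frequency $k$ such that $|k-k_\ep|\le k_\ep/4$.
\end{enumerate}
\end{theorem}

Without \eqref{sharp} and (iii), this is the main theorem of \cite{JW}. Statement (iii) gives uniqueness under (i) and (ii) for any choice of $q_*$, $\delta$ and $C_r$, once $\ep$ is small in terms of those constants. Some such proviso is needed, since $(R,P)=(-\ep^2\sigma,0)$ is a wave pair for every $\ep$.

The proof in \cite{JW} starts from a family of periodic waves, taken from \cite{HJ}, with Lipschitz bounds that are uniform in $\ep$. The frequency of these waves varies with their amplitude, and the derivative of $\cos(KX)$ in $K$ grows with $X$. The resulting fixed point map therefore loses spatial decay. Its iterates are bounded in one norm and shown to converge in another, and this is done at each level of Sobolev regularity, with the powers of $\ep$ tracked throughout. Three choices remove these steps.

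\begin{itemize}
\item We rescale the \emph{whole} wave, core included, so that the ripple has a fixed period. The unknown frequency then appears only in the symbol, where it costs no decay.
\item The ripple now lies in a fixed space. We make it one of the unknowns, and no theorem on periodic waves is required.
\item We measure the core and the ripple with the same submultiplicative Fourier weight. All product estimates are then uniform in $\ep$. An exponential weight gives every $r$ in (i) and (ii) at once.
\end{itemize}

\begin{remark}
Several ingredients are borrowed. The use of the ripple amplitude to meet a solvability condition is Beale's \cite{Beale}. The plan of our linear argument, which is to project and then compare with the KdV operator, follows \cite{JW,FW} and, for the comparison, \cite{FP}. Rescaling by an unknown frequency is the Lindstedt--Poincar\'e device, and dividing the periodic equation by the amplitude is that of Crandall \& Rabinowitz \cite{CR}. Analytic norms and an exponentially normalized amplitude appear in \cite{Lombardi}, and in Faver's recent treatment \cite{Faver} of $\ep^2u''''+u''-u+u^2=0$, where the periodic waves are built separately. Our contribution is to arrange these ingredients as one contraction. We use no result from the works just cited.
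\end{remark}

\section{Conventions}

\subsection{Parameters and big $C$ notation}
Our spaces depend on a decay rate $q\in(0,1/2]$ and on $s\in[0,\pi)$. We take $s>0$ for existence and $s=0$ for uniqueness. Constants $C$, and the meaning of ``$\ep$ is small'', depend only on $\beta$, $q$ and $s$. Constants $C_r$ may also depend on $r$. We always assume that $\ep$ is small. Put
\[
\Sigma:=\{Z\in\mathbb C:|\Im Z|\le q\}\mand\omega(K):=(1+|K|)e^{s|K|},
\]
and note that $\omega(K+K')\le\omega(K)\omega(K')$.

\subsection{Fourier analysis}
We write $\hat f(Z)=\int_\R f(X)e^{-iZX}dX$. The Paley--Wiener theorem \cite[Chapter I]{PW} states that $e^{q|X|}f\in L^2$ if and only if $\hat f$ extends holomorphically to the interior of $\Sigma$ with $\sup_{|t|<q}\|\hat f(\cdot+it)\|_{L^2}<\infty$. In that case $\hat f(\cdot+it)$ converges in $L^2$, as $t\uparrow q$, to the transform $\hat f(\cdot+iq)$ of $e^{qX}f$. We also use
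\be\label{sigmahat}
\hat\sigma(Z)=\frac{6\pi\gamma Z}{\sinh\pi Z},
\ee
which is positive on $\R$ and is $O((1+|Z|)e^{-\pi|Z|})$ on $\Sigma$.

\subsection{Functions on $\R$}
Let $H$ be the space with norm $\|f\|_H:=\|\omega\hat f\|_{L^2}$. Let $E$ be the Banach space of real, even $f$ with $e^{qX}f\in H$, normed by
\[
\|f\|_E:=\|e^{qX}f\|_H=\|\omega(K)\hat f(K+iq)\|_{L^2(dK)}.
\]
By evenness, such $f$ decay at both ends of the line. By \eqref{sigmahat}, $\sigma\in E$.

\subsection{Periodic functions}
Let $E_\per$ be the Banach space of real functions $p=\sum_{n\ge0}p_n\cos(nK_\ep X)$ with
\[
\|p\|_\per:=\sum_{n\ge0}\omega(nK_\ep)|p_n|<\infty.
\]

The following facts are proved in the Appendix.

\begin{lemma}\label{spaces}
Let $f,g\in E$ and $p,\tilde p\in E_\per$.
\begin{enumerate}[(a)]
\item $\|fg\|_E\le C\|f\|_E\|g\|_E$, $\ \|pf\|_E\le\|p\|_\per\|f\|_E$ and $\|p\tilde p\|_\per\le\|p\|_\per\|\tilde p\|_\per$.
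\item $\omega(K)|\hat f(K)|\le C\|f\|_E$ for all $K\in\R$.
\item Let $h$ be even, real on $\R$, and holomorphic and bounded on $\Sigma$. Then $h(D)f\in E$ and
\[
\|h(D)f\|_E\le\sup_{K\in\R}|h(K+iq)|\,\|f\|_E.
\]
If $\hat f(K_\ep)=0$, the same holds when $h$ has simple poles at $\pm K_\ep$ and is bounded away from these points.
\end{enumerate}
\end{lemma}

\section{Generalized solitary waves when $\beta\in(0,1/3)$}

\subsection{The symbol and the solvability condition}
The next lemma, also proved in the Appendix, collects what we need about the symbol.

\begin{lemma}\label{symbol}
The function $m$ is holomorphic for $|\Im z|\le1$, where $|m(z)|$ is comparable to $(1+|z|)^{1/2}$. For $Z\in\Sigma$ and $\lambda,\lambda'\in[3/4,5/4]$ the following hold.
\begin{enumerate}[(a)]
\item $|l(Z)-l_*(Z)|\le C\ep^2|Z|^4$ and $|l_*(Z)|\ge C^{-1}(1+|Z|^2)$.
\item The only zeros of $l$ in $\Sigma$ are simple ones at $\pm K_\ep$. On the line $\Im Z=q$ we have $|1/l-1/l_*|\le C\ep$.
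\item $|l(\lambda Z)-l(\lambda'Z)|\le C|\lambda-\lambda'|\min\{|Z|^2,\ \ep^{-2}|m(\ep Z)|\}$.
\item $l(0)=\gamma$, and $|l(\lambda nK_\ep)|\ge C^{-1}\ep^{-2}m(nk_\ep)$ for $n\ge2$.
\end{enumerate}
\end{lemma}

Put $M:=m(\ep D)$ and $\L:=l(D)=\ep^{-2}(c_\ep-M)$. The operator $M^{-1}$ is bounded on $E$ and on $E_\per$, uniformly in $\ep$. For $g\in E$,
\be\label{solvable}
\L V=g\ \text{ has a solution }V\in M^{-1}E\quad\Longleftrightarrow\quad\hat g(K_\ep)=0.
\ee
Indeed, the equation reads $l\hat V=\hat g$, so the condition is necessary and the solution is unique. If the condition holds, Lemma \ref{spaces}(c) with $h=1/l$ gives a solution $V\in E$, and then
\be\label{gain}
MV=c_\ep V-\ep^2g\in E.
\ee

\subsection{Beale's ansatz in a strained coordinate}
We label the frequency of the ripple by a detuning parameter $\mu\in[-\gamma,\gamma]$. By \eqref{shape} there is exactly one $\lambda=\lambda(\mu)>0$ with
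\[
l(\lambda K_\ep)=\mu,\quad\text{that is,}\quad m(\lambda k_\ep)=c_\ep-\ep^2\mu.
\]
We have $\lambda(0)=1$ and, because $m'(k_0)>0$,
\be\label{lambda}
|\lambda(\mu)-\lambda(\mu')|\le C\ep^2|\mu-\mu'|.
\ee
Put $\L_\mu:=l(\lambda(\mu)D)$, so that $\L_0=\L$. The substitution $w(x)=\ep^2W(\lambda\ep x)$ turns \eqref{TWE} into $\L_\mu W=W^2$. We look for
\[
W=\sigma+V+a(\phi+\psi),\qquad\phi(X):=\frac{\cos(K_\ep X)}{\omega(K_\ep)}.
\]
Note that $\|\phi\|_\per=1$ and $\L_\mu\phi=\mu\phi$. The unknown $\uu=(V,a,\psi,\mu)$ lies in the Banach space
\[
\X:=M^{-1}E\times\R\times\{\psi\in M^{-1}E_\per:\psi_1=0\}\times\R,
\]
with norm $\|\uu\|:=\|MV\|_E+|a|+\|M\psi\|_\per+|\mu|$. We impose the two equations
\be\label{system}
\begin{aligned}
\L_\mu(\sigma+V)&=(\sigma+V)^2+2a(\phi+\psi)(\sigma+V),\\
\L_\mu(\phi+\psi)&=a(\phi+\psi)^2.
\end{aligned}
\ee
They imply that both $W$ and $a(\phi+\psi)$ solve $\L_\mu W=W^2$. Rearranged, \eqref{system} reads $\T\uu=\N(\uu)$, where
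\[
\T\uu:=\begin{pmatrix}\L V-2\sigma V-2a\sigma\phi\\ \L\psi+\mu\phi-a\phi^2\end{pmatrix}
\]
and
\[
\N(\uu):=\begin{pmatrix}\sigma^2-\L_\mu\sigma+(\L-\L_\mu)V+V^2+2a(\phi V+\psi\sigma+\psi V)\\(\L-\L_\mu)\psi+a(2\phi+\psi)\psi\end{pmatrix}.
\]

The price of the rescaling is the operator $\L-\L_\mu$, and it is harmless. By Lemma \ref{symbol}(c), \eqref{lambda} and Lemma \ref{spaces}(c),
\be\label{strain}
\begin{aligned}
\|(\L_\mu-\L_{\mu'})V\|_E&\le C|\mu-\mu'|\,\|MV\|_E,\\
\|(\L_\mu-\L_{\mu'})\psi\|_\per&\le C|\mu-\mu'|\,\|M\psi\|_\per.
\end{aligned}
\ee
Moreover $\sigma^2=l_*(D)\sigma$, so Lemma \ref{symbol}(a),(c) and the decay of $\hat\sigma$ give
\be\label{residual}
\|\sigma^2-\L\sigma\|_E\le C\ep^2\mand\|(\L_\mu-\L_{\mu'})\sigma\|_E\le C\ep^2|\mu-\mu'|.
\ee

\subsection{The linear problem}

\begin{proposition}\label{linear}
The map $\T:\X\to E\times E_\per$ is a bijection, and $\|\T^{-1}\|\le C$.
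\end{proposition}

\begin{proof}
\emph{The KdV operator.} Let $\G_*:=l_*(D)^{-1}$. We first show that $I-2\G_*\sigma$, which does not depend on $\ep$, is invertible on $E$. In terms of the function $\omega(K)\hat V(K+iq)\in L^2$, the map $V\mapsto\G_*(\sigma V)$ is an integral operator with kernel
\[
\frac{\omega(K)\,\hat\sigma(K-K')}{2\pi\,l_*(K+iq)\,\omega(K')}=O\Big(\frac{(\omega\hat\sigma)(K-K')}{1+K^2}\Big).
\]
This kernel is square integrable, so the map is compact. If $V=2\G_*(\sigma V)$, then $V$ solves $\gamma(V-V'')=2\sigma V$, and so does $\sigma'$. Their Wronskian is constant and integrable, hence zero. At $X=0$ this gives $V(0)\sigma''(0)=0$, so $V(0)=0$. Also $V'(0)=0$ by evenness, and therefore $V=0$. The Fredholm alternative now gives invertibility.

\emph{The first component.} Let $\chi:=2\sigma\phi$. Then $\|\chi\|_E\le C$ and
\[
\omega(K_\ep)\hat\chi(Z)=\hat\sigma(Z-K_\ep)+\hat\sigma(Z+K_\ep).
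\]
In particular $\omega(K_\ep)\hat\chi(K_\ep)\ge\hat\sigma(0)>0$. Using \eqref{solvable}, define for $g\in E$
\[
\A g:=\hat g(K_\ep)/\hat\chi(K_\ep)\mand\G g:=\L^{-1}\big(g-(\A g)\chi\big).
\]
Lemma \ref{spaces}(b) gives $|\A g|\le C\|g\|_E$. Since $K_\ep\le(1+|K|)(1+|K\mp K_\ep|)$, we have
\[
\frac{\omega(K)}{\omega(K_\ep)\,|l_*(K+iq)|}\le CK_\ep^{-2}(1+|K\mp K_\ep|)^2\,\omega(K\mp K_\ep),
\]
and so $\|\G_*\chi\|_E\le C\ep^2$ by \eqref{sigmahat}. Now
\[
(\G-\G_*)g=(1/l-1/l_*)(D)\big(g-(\A g)\chi\big)-(\A g)\,\G_*\chi,
\]
so Lemmas \ref{spaces}(c) and \ref{symbol}(b) show that $\|\G-\G_*\|\le C\ep$ on $E$. By a Neumann series, $I-2\G\sigma$ has a uniformly bounded inverse on $E$.

Given $f\in E$, the equation to be solved is $\L V=f+2\sigma V+a\chi$. By \eqref{solvable} it is equivalent to
\[
a=-\A(f+2\sigma V)\mand(I-2\G\sigma)V=\G f.
\]
Thus it has a unique solution, and $\|V\|_E+|a|\le C\|f\|_E$. By \eqref{gain}, also $\|MV\|_E\le C\|f\|_E$.

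\emph{The second component.} With $a$ known, it remains to solve $\L\psi+\mu\phi=p$ for a given $p\in E_\per$, into which we have absorbed $a\phi^2$. The unique solution is $\mu=\omega(K_\ep)p_1$ and $\psi_n=p_n/l(nK_\ep)$ for $n\ne1$. Lemma \ref{symbol}(d) gives $\|M\psi\|_\per+|\mu|\le C\|p\|_\per$.
\end{proof}

\subsection{Nonlinear solvability}

\begin{proposition}\label{fixed}
There is a $\rho\in(0,\gamma)$, independent of $\ep$, such that for small $\ep$ the system \eqref{system} has exactly one solution with $\|\uu\|\le\rho$. This solution satisfies $\|\uu\|\le C\ep^2$.
\end{proposition}

\begin{proof}
The term $\sigma^2-\L_\mu\sigma$ in $\N$ is controlled by \eqref{residual}. Every other term contains at least two of the factors $V$, $a$, $\psi$ and $\L-\L_\mu$, counted with repetition. Hence Lemma \ref{spaces}(a) and \eqref{strain} give, in the norm of $E\times E_\per$,
\[
\|\N(0)\|\le C\ep^2\mand\|\N(\uu)-\N(\uu')\|\le C(\rho+\ep^2)\|\uu-\uu'\|
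\]
whenever $\|\uu\|,\|\uu'\|\le\rho\le\gamma$. By Proposition \ref{linear} we can fix $\rho$ so that, for small $\ep$, the map $\T^{-1}\N$ has Lipschitz constant at most $1/2$ on this ball and $\|\T^{-1}\N(0)\|\le\rho/2$. It is then a contraction of the ball into itself. Its fixed point obeys $\|\uu\|\le2\|\T^{-1}\N(0)\|\le C\ep^2$.
\end{proof}

\subsection{Existence}
A solution $\uu$ of \eqref{system} gives a solution of \eqref{TWE} of the form \eqref{form}. With $\lambda=\lambda(\mu)$ and $p:=a(\phi+\psi)$, its parts are
\be\label{pair}
R(X)=\ep^2\big(\sigma(\lambda X)-\sigma(X)+V(\lambda X)\big),\qquad P(x)=\ep^2p(\lambda\ep x).
\ee
The function $P$ solves \eqref{TWE} too, and has frequency $\lambda k_\ep$. We will use that, by the mean value theorem,
\be\label{dilate}
\big|\partial_X^r\big(\sigma(\nu X)-\sigma(X)\big)\big|\le C_r|\nu-1|e^{-2|X|/3}\quad\text{for }\nu\in[3/4,4/3].
\ee

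\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Apply Proposition \ref{fixed} with $q=1/2$ and the given $s\in(0,\pi)$, and define $(R_\ep,P_\ep)$ by \eqref{pair}. By \eqref{lambda}, $|\lambda-1|\le C\ep^4$, which is the bound on the frequency.

Since $s>0$, the functions $V$ and $p$ are smooth, and the $H$ norm controls the supremum of every derivative. Applying this to $e^{X/2}V$ and using evenness, we get $|V^{(r)}(X)|\le C_r\ep^2e^{-|X|/2}$. Together with \eqref{dilate}, this proves (i).

Next, $\|p\|_\per\le C\ep^2$, so that
\[
\sum_{n\ge1}|p_n|\le\frac{C\ep^2}{\omega(K_\ep)}\le C\ep^3e^{-sk_\ep/\ep}.
\]
The mean of the equation $\L_\mu p=p^2$ is $\gamma p_0=p_0^2+\frac12\sum_{n\ge1}p_n^2$. Since $|p_0|\le C\ep^2\le\gamma/2$, it follows that $|p_0|\le\gamma^{-1}\sum_{n\ge1}p_n^2$. This proves \eqref{sharp}, and the rest of (ii) follows because $k_\ep\ge k_0$.
\end{proof}

\subsection{Uniqueness}

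\begin{proof}[Proof of Theorem \ref{main}(iii)]
Take $s=0$ and $q=\min\{1/2,q_*/2\}$. Let $(R,P)$ be a wave pair as in (iii); if $P=0$, choose $k=k_\ep$. We show that $(R,P)$ is given by \eqref{pair} for some solution of \eqref{system} with $\|\uu\|\le C\eta$. Here $\eta$ is small and $C$ is independent of it. Once $C\eta\le\rho$, Proposition \ref{fixed} determines $\uu$, and hence $(R,P)$.

\emph{The ripple.} Put $\lambda:=k/k_\ep\in[3/4,5/4]$ and write $P(x)=Q(kx)$, where $Q(\theta)=\sum Q_n\cos n\theta$. Then $(c_\ep-m(nk))Q_n=(Q^2)_n$, so Lemma \ref{symbol}(d) gives $|Q_n|\le C|(Q^2)_n|$ for $n\ge2$. Integration by parts over a period gives $\|Q'\|_{L^4}^2\le3\|Q\|_{L^\infty}\|Q''\|_{L^2}$. Therefore
\[
\|Q''\|_{L^2}\le C|Q_1|+C\|(Q^2)''\|_{L^2}\le C\|Q\|_{L^\infty}\big(1+\|Q''\|_{L^2}\big).
\]
Since $\|Q\|_{L^\infty}\le\eta\ep^3$ is small, we get $\|Q''\|_{L^2}\le C\eta\ep^3$, and hence $\sum(1+n)|Q_n|\le C\eta\ep^3$. The function $p(X):=\ep^{-2}Q(K_\ep X)$ thus satisfies
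\[
P(x)=\ep^2p(\lambda\ep x),\qquad l(\lambda D)p=p^2,\qquad\|p\|_\per\le C\eta.
\]
Put $a:=\omega(K_\ep)p_1$ and $\mu:=l(\lambda K_\ep)$. The first harmonic of the equation for $p$, and Lemma \ref{symbol}(d) applied to the others, give
\[
|\mu a|\le\|p\|_\per^2\mand\|M(p-a\phi)\|_\per\le C\|p\|_\per^2.
\]
If $p\ne0$, the second bound forces $|a|\ge\|p\|_\per/2$, and we set $\psi:=p/a-\phi$. If $p=0$, then $a=\mu=0$, and we set $\psi:=0$. In both cases
\[
p=a(\phi+\psi),\qquad\psi_1=0,\qquad|a|+\|M\psi\|_\per+|\mu|\le C\eta.
\]
In particular $|\mu|\le\gamma$, so $\lambda=\lambda(\mu)$, and the second equation in \eqref{system} holds.

\emph{The core.} Define
\[
V(X):=\sigma(X/\lambda)-\sigma(X)+\ep^{-2}R(X/\lambda),
\]
so that \eqref{pair} holds. Subtracting the equation for $P$ from the equation for $w$ gives the first equation in \eqref{system}. By \eqref{lambda}, \eqref{dilate} and the hypothesis on $R$, we have $\|e^{q|X|}(V-V'')\|_{L^2}\le C\eta$. Since $(1+|Z|)|m(\ep Z)|\le C|1+Z^2|$ on $\Sigma$, the Paley--Wiener theorem gives $MV\in E$ and $\|MV\|_E\le C\eta$. Thus $\|\uu\|\le C\eta$, which proves (iii).

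Finally, a pair satisfying (i) and (ii) satisfies the bounds in (iii) as soon as $C_r\ep^4\le\eta\ep^2$ for $r\le2$, $C_4\ep^4\le\eta\ep^3$ and $\delta\ep\le k_0/4$. These hold for all small $\ep$, so the proof of Theorem \ref{main} is complete.
\end{proof}

\section{Discussion on the ripple}
By (iii), the waves obtained from two values of $s$ coincide for small $\ep$. The bound \eqref{sharp} therefore holds for one and the same family of waves for every $s<\pi$. The threshold $\pi$ is the distance from the real axis to the poles of $\sigma$. As in \cite{JW}, we obtain no lower bound on the ripple, and we do not decide whether $P_\ep$ can vanish.

\appendix

\section{Proofs of Technical Estimates}

\begin{proof}[Proof of Lemma \ref{spaces}]
The space $H$ is an algebra. This follows from Young's inequality, because
\[
\omega(K+K')\le\omega(K)e^{s|K'|}+e^{s|K|}\omega(K')\mand\|e^{s|K|}\hat f\|_{L^1}\le C\|f\|_H.
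\]
For $f\in E$, write $f=\sech(qX)\cdot\big(\cosh(qX)f\big)$. By evenness, the second factor has $H$ norm at most $\|f\|_E$. The first has transform $(\pi/q)\sech(\pi K/2q)$, and so lies in $H$ because $s<\pi\le\pi/2q$. Hence $\|f\|_H\le C\|f\|_E$, and
\[
\|fg\|_E\le C\|f\|_H\|e^{qX}g\|_H\le C\|f\|_E\|g\|_E.
\]
The other two bounds in (a) follow from the submultiplicativity of $\omega$, since multiplication by $e^{\pm inK_\ep X}$ shifts frequencies by $\pm nK_\ep$.

The same factorization writes $\hat f$ as a convolution. Submultiplicativity and the Cauchy--Schwarz inequality then give (b).

In (c), the function $h\hat f$ is holomorphic in the interior of $\Sigma$, since any poles are cancelled by zeros of the even function $\hat f$. It is bounded near $\pm K_\ep$, and elsewhere it is at most a multiple of $|\hat f|$. So it meets the Paley--Wiener criterion, with boundary values $h(K+iq)\hat f(K+iq)$. It is even and real on $\R$, and (c) follows.
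\end{proof}

\begin{proof}[Proof of \eqref{shape} and Lemma \ref{symbol}]
The partial fraction expansion of $\coth$ gives
\[
m(k)^2-1=k\tanh k\,\Big(\beta-\sum_{n\ge1}\frac{2}{k^2+n^2\pi^2}\Big).
\]
For $k>0$ the bracket has positive derivative, and it increases from $\beta-1/3<0$ to $\beta>0$. This proves \eqref{shape}.

In the strip $|\Im z|\le3/2$ the function $m^2$ has no zeros or poles, and $|m^2|$ is comparable to $1+|z|$. So $m$ is holomorphic and even there, and
\[
\frac{m'(z)}{m(z)}=\frac{\beta z}{1+\beta z^2}+\frac1{\sinh2z}-\frac1{2z}=O\Big(\frac1{1+|z|}\Big).
\]
Using Cauchy's estimate for $m''$ and the Taylor series at $0$, we find for $|\Im z|\le1$ that
\[
|m''(z)|\le C,\quad|zm'(z)|\le C\min\{|z|^2,|m(z)|\},\quad|m(z)-1+\gamma z^2|\le C|z|^4.
\]
The last bound gives the first part of (a), and the second part holds because $q\le1/2$. The middle bound gives (c), on differentiating $l(\lambda Z)$ in $\lambda$. For (d), if $n\ge2$ then $\lambda nk_\ep\ge3k_0/2$, and on $[3k_0/2,\infty)$ we have $m-c_\ep\ge m/C$ by \eqref{shape}.

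It remains to prove (b). By \eqref{shape}, the real zeros of $l$ are $\pm K_\ep$, and they are simple. Let $Z=K+it\in\Sigma$. If $|K|\le\ep^{-1/2}$, then (a) gives $|l-l_*|\le C\ep|l_*|$. Hence $|l|\ge|l_*|/2$ and, by (a) again, $|1/l-1/l_*|\le C\ep^2$.

If $|K|\ge\ep^{-1/2}$, put $k=\ep K$. Then
\[
|c_\ep-m(k)|+\ep|m'(k)|\ge\ep/C.
\]
Indeed, $|m'|\ge1/C$ near $\pm k_0$. Elsewhere $|1-m(k)|\ge\min\{k^2,1\}/C\ge\ep/C$, while $c_\ep-1=\gamma\ep^2$. Taylor's theorem gives
\[
\ep^2l(Z)=\big(c_\ep-m(k)\big)-i\ep t\,m'(k)+O(\ep^2t^2).
\]
The first term is real and the second is imaginary, so $|l(Z)|\ge|t|/(C\ep)$. Thus $l$ has no nonreal zeros in $\Sigma$. For $t=q$, both $|1/l|$ and $|1/l_*|$ are at most $C\ep$ in this range of $K$, which proves (b).
\end{proof}

\end{document}
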